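\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\let\epsilon\varepsilon
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dto}{\stackrel{d}{\to}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Stable laws for lacunary sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
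We study the distribution of $\sum_{k\le N}f(n_kx)$, where $(n_k)$ is a lacunary sequence of integers and $f$ is a periodic function with finitely many poles of order $1/\alpha$, $\alpha\in(0,2)$. The previous stable limit theorem for general sequences required $n_{k+1}/n_k$ to grow like a power of $k$. We prove that the sums are asymptotically $\alpha$-stable, with explicit parameters, for every Hadamard sequence. We also find the necessary and sufficient Diophantine condition for the Poisson limit law and for the functional stable limit law. If the poles are rational, asymptotic stability holds with a polynomial rate whenever $n_{k+1}/n_k\ge 1+ck^{-\beta}$ for some $\beta<1$, and it can fail for $\beta=1$. No arithmetic assumption on $(n_k)$ is needed for stability. The central limit theorem behaves differently: it already fails for $n_k=2^k-1$.
\end{abstract}

\maketitle
\tableofcontents

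\section{Introduction}

Let $n_1<n_2<\cdots$ be positive integers and let $f$ be a real function on $\T=\R/\Z$. We regard
\[
S_N(x)=\sum_{k=1}^N f(n_kx)
\]
as a random variable with respect to Lebesgue measure $m$. Our functions have finitely many poles of order $1/\alpha$, with $\alpha\in(0,2)$, and so are not square integrable. The basic example is $f(x)=\|x\|^{-1/\alpha}$, where $\|x\|$ is the distance to the nearest integer. Sums of independent copies of $f$ obey a stable law of index $\alpha$. The problem is to decide for which lacunary sequences the same is true of $S_N$.

For $f$ of bounded variation and Hadamard sequences, $n_{k+1}/n_k\ge q>1$, the corresponding problem is solved. Kac \cite{Kac46} proved the central limit theorem for $n_k=2^k$. Erd\H{o}s and Fortet observed that for $n_k=2^k-1$ the limit may be a nontrivial mixture of Gaussians (see \cite{Kac49}). Aistleitner and Berkes \cite{AB} then characterized the sequences for which the central limit theorem holds, through the number of solutions of the equations $an_k-bn_l=c$.

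Outside $L^2$, the results we know of either (1) allow any arithmetic structure but require very fast growth, or (2) require the sequence to come from a dynamical system. We recall one of each kind.

\smallskip
\noindent{\bf A result of the first kind.} Gaposhkin showed that for any measurable $f$ the variables $f(n_kx)$ are close to independent along some sufficiently sparse sequence (see \cite[Theorem 3.1]{ABT}). Aistleitner, Berkes and Tichy \cite[Section 3]{ABT} took up the question of explicit gap conditions. They proved a stable limit law for every $f$ with regularly varying tails, under a growth condition depending on $f$. For
\[
f(x)=\operatorname{sgn}(x-\tfrac12)\,|x-\tfrac12|^{-1/\alpha},\qquad 0<x<1,
\]
they obtain the condition $n_{k+1}/n_k\ge k^{\gamma}$, for some $\gamma=\gamma(\alpha)>0$.

\smallskip
\noindent{\bf A result of the second kind.} For $n_k=2^k$ and $f(x)=x^{-1/\alpha}$ on $(0,1)$, Gou\"ezel \cite{Gou} proved that $(2^{1/\alpha}-1)N^{-1/\alpha}S_N$, suitably centered, converges to the same stable law as in the iid case. The extra factor is caused by clusters of large values.

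\smallskip
Other results of the second kind include the functional limit laws of Tyran-Kami\'nska \cite{TK2} and of Freitas, Freitas, Melbourne and Todd \cite{FFMT}. Aimino, Nicol and T\"or\"ok \cite{ANT} treat iid compositions of expanding maps, which covers typical sequences with iid integer ratios and typical poles. Extreme value laws for sequential systems are given in \cite{FFV}. A general lacunary sequence has no transfer operator and no stationarity, and the equations $an_k=bn_l$ may have solutions in any irregular pattern. To our knowledge the stable law was open even under the assumption $n_{k+1}/n_k\to\infty$.

We settle the problem for all Hadamard sequences, and for rational poles we go well beyond them. For instance, suppose that $n_{k+1}/n_k\ge1+ck^{-\beta}$ for some $c>0$ and $\beta<1$, and set
\begin{equation}\label{eq:divisor}
B_N^{\alpha}=\sum_{d\ge1}\varphi(d)\Big(\sum_{k\le N,\ d\mid n_k}n_k^{-1/\alpha}\Big)^{\alpha},
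\end{equation}
where $\varphi$ is Euler's function. Then $B_N^{-1}\sum_{k\le N}\|n_kx\|^{-1/\alpha}$, suitably centered, converges to an $\alpha$-stable law at a polynomial rate. By comparison, this gap condition ensures the central limit theorem for trigonometric sums only when $\beta<1/2$ \cite{Erd}.

Section~\ref{sec:main} states the results and Section~\ref{sec:tools} collects probabilistic tools. In Section~\ref{sec:model} we attach a Poisson process to the poles of $S_N$. The approximation by this process is stated in Section~\ref{sec:anc} and proved in Section~\ref{sec:pp}, using the arithmetic lemmas of Section~\ref{sec:lemmas}. The main theorems are deduced in Section~\ref{sec:proofs}, and Section~\ref{sec:sharp} shows that the growth conditions are sharp.

\section{Main Results}\label{sec:main}

Fix $\alpha\in(0,2)$ and a finite nonempty set $Y\subset\T$ of \emph{poles}. For $y\in Y$ let $c_y^+,c_y^-$ be real numbers, not both zero, and put $c_y^\pm=0$ for $y\notin Y$. Define
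\[
g_y(u)=c_y^{\pm}|u|^{-1/\alpha}\quad\text{for }\pm u>0,\qquad g_y(0)=0.
\]
Choose $r_0\in(0,1/4)$ so that the arcs $[y-r_0,y+r_0]$, $y\in Y$, are disjoint. Let $f_0(y+u)=g_y(u)$ for $y\in Y$ and $|u|\le r_0$, and let $f_0=0$ off these arcs. Throughout the paper we assume that
\[
f-f_0\ \text{ has bounded variation on }\T.
\]
This includes $\|x-y\|^{-1/\alpha}$, $\cot\pi x$, and the functions in the introduction. Slowly varying corrections to the poles are not considered. The letter $\sigma$ always ranges over $\{+,-\}$, and $x_\pm=\max(\pm x,0)$. The tails of $f$ satisfy
\[
\lim_{s\to\infty}s^{\alpha}m(\pm f>s)=p^\pm:=\sum_{y,\sigma}(c_y^\sigma)_\pm^\alpha .
\]

Let $\tau(w)$ equal $0$, $w\one_{\{|w|\le1\}}$ or $w$ according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. For $q^\pm\ge0$ let $\Pi_{q^+,q^-}$ be the measure on $\R\setminus\{0\}$ which gives mass $q^\pm s^{-\alpha}$ to $\{\pm w>s\}$ for all $s>0$. Then
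\[
\psi(t;q^+,q^-)=\int\big(e^{itw}-1-it\tau(w)\big)\,\Pi_{q^+,q^-}(dw)
\]
is the characteristic exponent of an $\alpha$-stable law. We write $\Pi$ and $\psi(t)$ when $q^\pm=p^\pm$, and denote by $\cL$ the L\'evy process with $\bE e^{it\cL(1)}=e^{\psi(t)}$. This is the limit in the iid case.

The poles of $f(n_kx)$ form the set $Z_k=\{z\in\T:n_kz\in Y\}$. The coefficient of $|v|^{-1/\alpha}$ in $S_N(z+v)$, on the side $\sigma$ of $z$, is
\[
A_N^\sigma(z)=\sum_{k=1}^N c^{\sigma}_{n_kz}\,n_k^{-1/\alpha}.
\]

\begin{defin}[scaling constants]
We set
\[
p_N^\pm=\frac1N\sum_{z,\sigma}\big(A_N^\sigma(z)\big)_\pm^\alpha,\qquad
s_N=\frac{p_N^++p_N^-}{p^++p^-},\qquad B_N=(Ns_N)^{1/\alpha}.
\]
\end{defin}

\begin{defin}[centering constants]
Let $M_N=M_N^0=0$ if $\alpha<1$, and $M_N=M_N^0=N\int f\,dm$ if $\alpha>1$. If $\alpha=1$, let, with $0\log0=0$,
\begin{align*}
M_N&=N\int_{\dist(x,Y)>1/N}f\,dm-\sum_{z,\sigma}A_N^\sigma(z)\log|A_N^\sigma(z)|-\sum_{y,\sigma}c_y^\sigma\sum_{k=1}^N\log n_k,\\
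M_N^0&=N\int_{\dist(x,Y)>1/N}f\,dm-N\sum_{y,\sigma}c_y^\sigma\log|c_y^\sigma| .
\end{align*}
\end{defin}

The constants of the iid case are $N^{1/\alpha}$ and $M_N^0$. If the sets $Z_k$ are pairwise disjoint, then $p_N^\pm=p^\pm$, $B_N=N^{1/\alpha}$ and $M_N=M_N^0$. We measure the distance from stability by
\[
\Delta_N(t)=\int\exp\Big(it\,\frac{S_N-M_N}{N^{1/\alpha}}\Big)dm-\exp\psi(t;p_N^+,p_N^-).
\]

Our growth condition involves a parameter $\beta\in[0,1)$.
\begin{description}
\item[(G$_\beta$)] there is $c_0>0$ such that $n_{k+j}\ge2n_k$ whenever $j\ge c_0k^\beta$.
\end{description}
It holds if $n_{k+1}/n_k\ge1+ck^{-\beta}$ for some $c>0$. Condition (G$_0$) says that $(n_k)$ is a finite union of Hadamard sequences.

\subsection{Hadamard sequences}

Here the poles are arbitrary.

\begin{thm}\label{thm:had}
Assume {\rm(G$_0$)}. Then $\Delta_N(t)\to0$, uniformly for $t$ in compact sets. If $f$ has a single pole or is bounded below, then moreover
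\[
\frac{S_N-M_N}{B_N}\dto\cL(1).
\]
\end{thm}

Thus every limit point of the laws of $(S_N-M_N)/N^{1/\alpha}$ is $\alpha$-stable or a point mass, and mixtures of the Erd\H{o}s--Fortet type do not occur. The second assertion needs some restriction on $f$, because $S_N$ telescopes when $f(x)=h(x)-h(2x)$ and $n_k=2^k$.

We next determine when the iid limit laws hold without any change. Let
\[
\cN_N=\sum_{k=1}^N\delta_{(k/N,\;N^{-1/\alpha}f(n_kx))},\qquad
\cS_N(t)=\frac{S_{\lfloor Nt\rfloor}-tM_N^0}{N^{1/\alpha}},\quad 0\le t\le1,
\]
where $\cN_N$ is viewed as a point process on $[0,1]\times(\R\setminus\{0\})$.

\begin{defin}
A pair of coprime positive integers $a<b$ is \emph{resonant} if there are $y,y'\in Y$ and a sign $\sigma$ such that $ay=by'$ in $\T$ and $c_y^\sigma c_{y'}^\sigma\ne0$.
\end{defin}

\begin{thm}\label{thm:crit}
Assume {\rm(G$_0$)}. The following are equivalent.
\begin{enumerate}[(a)]
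\item For every resonant pair, $\#\{(k,l):k,l\le N,\ an_k=bn_l\}=o(N)$.
\item $\cN_N$ converges in distribution to the Poisson process with intensity $dt\times\Pi$.
\item $\cS_N\dto\cL$ in $\mathbb D[0,1]$ with the $J_1$ topology.
\end{enumerate}
If $f$ is bounded below, they are also equivalent to
\begin{enumerate}
\item[(d)] $(S_N-M_N^0)/N^{1/\alpha}\dto\cL(1)$.
\end{enumerate}
\end{thm}

\begin{exmp}
Condition (a) holds for every $f$ if $n_{k+1}/n_k\to\infty$. It also holds for every $f$ if $n_k=2^k-1$, since $an_k=bn_l$ then forces $2^{\min(k,l)}$ to divide $b-a$. If $f$ has a single pole and this pole is irrational, there are no resonant pairs, so (a) holds for every Hadamard sequence.
\end{exmp}

\subsection{Sub-Hadamard sequences}

For $\beta>0$ the position of the poles matters.

\begin{defin}
The set $Y$ is of \emph{type} $\kappa\ge0$ if there is $c>0$ such that, for all $y,y'\in Y$ and all integers $1\le a\le b$, either $ay=by'$ or $\|ay-by'\|\ge cb^{-\kappa}$.
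\end{defin}

A set of rationals is of type $0$. By Roth's theorem \cite{Roth}, a single algebraic irrational is of type $\kappa$ for every $\kappa>1$. So the next theorem allows every $\beta<1$ in the first case and every $\beta<1/2$ in the second. We write $d_K$ for the uniform distance between distribution functions.

\begin{thm}\label{thm:sub}
Assume {\rm(G$_\beta$)} and that $Y$ is of type $\kappa$, where $\beta(1+\kappa)<1$. There is $\eta>0$ such that
\[
\sup_{|t|\le N^\eta}|\Delta_N(t)|=O(N^{-\eta})
\]
and, if $f$ has a single pole or is bounded below,
\[
d_K\Big(\frac{S_N-M_N}{B_N},\,\cL(1)\Big)=O(N^{-\eta}).
\]
\end{thm}

\begin{thm}\label{thm:typical}
Assume {\rm(G$_\beta$)} with $\beta<1$, and let $Y$ be arbitrary. There is $\eta>0$ such that, for $m$-a.e.\ $\theta\in\T$,
\[
d_K\Big(N^{-1/\alpha}\Big[\sum_{k=1}^Nf(n_kx-\theta)-M_N^0\Big],\,\cL(1)\Big)=O_\theta(N^{-\eta}).
\]
\end{thm}

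\begin{exmp}[Hardy--Littlewood--P\'olya sequences]
If $Y=\{0\}$, grouping the points $z$ by their denominators gives \eqref{eq:divisor}. Let $(n_k)$ enumerate the integers whose prime factors lie in a set $P$ of $r$ primes. Then {\rm(G$_\beta$)} holds with $\beta=1-1/r$, and
\[
s_N=\frac1N\sum_{k\le N}\frac{\varphi(n_k)}{n_k}\Big(\sum_{l:\ n_l\le n_N/n_k}n_l^{-1/\alpha}\Big)^\alpha
\longrightarrow\prod_{p\in P}\frac{1-p^{-1}}{(1-p^{-1/\alpha})^{\alpha}}.
\]
Indeed, for any $K$, all but $o(N)$ of the terms $n_k$, $k\le N$, are at most $n_N/K$ and divisible by every $p\in P$. For $P=\{2\}$ we recover Gou\"ezel's constant.
\end{exmp}

\begin{rem}
Proposition~\ref{prop:sharp} shows that $\beta<1$ is the exact range for rational poles. It also shows that, for arbitrary poles, Hadamard's condition cannot be replaced by $n_{k+1}/n_k\ge1+\epsilon_k$ for any $\epsilon_k\to0$. We do not know whether the range $\beta(1+\kappa)<1$ is optimal when $\kappa>0$.
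\end{rem}

As in \cite{DH,Res,TK1,TK2}, we describe the large summands by a point process and estimate the small ones separately. The main work is to identify the clusters of large summands, and to show that they are almost independent of the distant past, without any stationarity or bound on their size. This is done in Lemma~\ref{lem:pattern} and Theorem~\ref{thm:cp}.

Below, $V(u)$ is the pointwise total variation of $u$, and $\Var$ denotes variance. Constants $c,C$ may depend on $f$, $\alpha$ and the constants in the hypotheses, but not on $N$, $R$ or $t$.

\section{Probabilistic tools}\label{sec:tools}

\subsection{Point processes and L\'evy processes}

We use the following standard criterion; see \cite[Section 7.2]{Res}, \cite{TK1,TK2} and, for its use without stationarity, \cite[Theorem 5.1]{ANT}.

\begin{thm}\label{thm:TK}
Let $\zeta_1,\zeta_2,\dots$ be real random variables and let $a_N\in\R$. Suppose that $\sum_{k\le N}\delta_{(k/N,N^{-1/\alpha}\zeta_k)}$ converges in distribution, on $[0,1]\times([-\infty,\infty]\setminus\{0\})$, to the Poisson process with intensity $dt\times\Pi$. Suppose also that for every $\delta>0$
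\[
\lim_{\epsilon\to0}\limsup_{N\to\infty}\bP\bigg(\sup_{t\le1}\bigg|\frac{\sum_{k\le Nt}\zeta_k\one_{\{|\zeta_k|\le\epsilon N^{1/\alpha}\}}-ta_N}{N^{1/\alpha}}+t\int_{|w|>\epsilon}\tau\,d\Pi\bigg|>\delta\bigg)=0 .
\]
Then $N^{-1/\alpha}(\sum_{k\le Nt}\zeta_k-ta_N)\dto\cL(t)$ in $\mathbb D[0,1]$ with the $J_1$ topology.
\end{thm}

\begin{rem}\label{rem:f0}
We have $Nm(|f|>KN^{1/\alpha})\le CK^{-\alpha}$, so condition (b) of Theorem~\ref{thm:crit} is unchanged if we add the points $\pm\infty$. It is also unchanged if $f$ is replaced by $f_0$. Indeed, $f-f_0$ is bounded, so this replacement changes the integral against $\cN_N$ of a compactly supported Lipschitz function by $O(N^{-1/\alpha})$ in $L^1(m)$.
\end{rem}

\subsection{Two inequalities}

\begin{lem}[Rademacher--Menshov, see \cite{Ser}]\label{lem:RM}
If $\bE(\zeta_{i+1}+\dots+\zeta_j)^2\le K(j-i)$ for all $0\le i<j\le J$, then $\bE\max_{j\le J}(\zeta_1+\dots+\zeta_j)^2\le KJ(\log_24J)^2$.
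\end{lem}

\begin{lem}\label{lem:smooth}
Let $0<\epsilon<1$. If $|\bE e^{it\zeta}-e^{\psi(t)}|\le\epsilon$ for $|t|\le1/\epsilon$, then $d_K(\zeta,\cL(1))\le C\epsilon^{\min(\alpha,1)/2}$.
\end{lem}

\begin{proof}
Put $K=\epsilon^{-1/2}$ and let $I\subset[-K,K]$ be an interval. Its indicator lies between $u_-=\min(1,K\dist(\cdot,I^c))$ and $u_+=(1-K\dist(\cdot,I))_+$. Both have Fourier transforms bounded by $CK\min(1,t^{-2})$. By Fourier inversion, $|\bE u_\pm(\zeta)-\bE u_\pm(\cL(1))|\le CK\epsilon$. Since $\cL(1)$ has a bounded density and $\int(u_+-u_-)\le4/K$, we get
\[
|\bP(\zeta\in I)-\bP(\cL(1)\in I)|\le C\epsilon^{1/2}.
\]
Taking $I=[-K,K]$ shows that each variable lies outside $[-K,K]$ with probability at most $C(\epsilon^{1/2}+K^{-\alpha})$.
\end{proof}

\section{A Poisson point process model for lacunary sums}\label{sec:model}

Fix $N\ge2$. On $(Z_1\cup\dots\cup Z_N)\times\R$ let $\mu$ be $1/N$ times the product of counting measure and Lebesgue measure. A point $(z,v)$ stands for $x=z+v/N$, and we keep only the contribution of the pole $z$ to each summand:
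\[
\xi_k(z,v)=g_{n_kz}(n_kv),\qquad G(z,v)=\sum_{k=1}^N\xi_k(z,v)=A_N^{\operatorname{sgn}v}(z)\,|v|^{-1/\alpha}.
\]
By the definition of $p_N^\pm$,
\begin{equation}\label{eq:push}
\text{the image of $\mu$ under $G$, restricted to $\R\setminus\{0\}$, is }\Pi_{p_N^+,p_N^-}.
\end{equation}
The equation $n_kz=y$ has $n_k$ solutions. Hence, for integrable functions $u_y$ on $\R$,
\begin{equation}\label{eq:one}
\int_{z\in Z_k}u_{n_kz}(n_kv)\,d\mu=\frac1N\sum_{y\in Y}\int_\R u_y .
\end{equation}
In particular the image of $\mu$ under $\xi_k$, restricted to $\R\setminus\{0\}$, is $\Pi/N$.

For $R>0$ define
\begin{align*}
E_k^*(R)&=\{(z,v):z\in Z_k,\ |n_kv|\le R\},\\
E_k(R)&=\{x\in\T:\dist(n_kx,Y)\le R/N\}.
\end{align*}
Then $\mu(E_k^*(R))=2|Y|R/N$. If $R\le r_0N$, the map $(z,v)\mapsto z+v/N$ is a measure preserving bijection from $E_k^*(R)$ to $E_k(R)$.

Assuming (G$_\beta$), we put
\[
L=L(N)=\lceil c_0N^\beta\rceil\,\lceil(13+1/\alpha)\log_2N\rceil=O(N^\beta\log N),
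\]
so that
\begin{equation}\label{eq:sep}
n_l/n_k\le N^{-13-1/\alpha}\qquad\text{if }l+L\le k\le N.
\end{equation}
The model ignores the event that $x$ is near two different poles at once. For indices less than $L$ apart we measure this event by
\[
q_{kl}(R)=\mu\{(z,v)\in E_k^*(R):z\notin Z_l,\ z+v/N\in E_l(R)\},\qquad
Q_N(R)=\sum_{\substack{1\le l<k\le N\\ k-l<L}}q_{kl}(R).
\]
Note that $Q_N(R)$ is nondecreasing in $R$.

\section{Ancillary Results}\label{sec:anc}

\begin{thm}[compound Poisson approximation]\label{thm:cp}
Assume {\rm(G$_\beta$)} and let $1\le R\le r_0N/L$. For $k\le N$ and $y\in Y$ let $\chi_{k,y}:\R\to\bC$ satisfy
\[
|\chi_{k,y}|\le1,\qquad \chi_{k,y}=1\text{ outside }[-R,R],\qquad V(\chi_{k,y})\le N^{2+1/\alpha}.
\]
Define
\[
X_k(z+v/N)=X_k^*(z,v)=\chi_{k,n_kz}(n_kv)\qquad\text{for }(z,v)\in E_k^*(R),
\]
with $X_k=1$ off $E_k(R)$ and $X_k^*=1$ off $E_k^*(R)$. Then
\[
\bigg|\int\prod_{k=1}^NX_k\,dm-\exp\int\Big(\prod_{k=1}^NX_k^*-1\Big)d\mu\bigg|\le C\Big(Q_N(R)+\frac{R^2L}N\Big),
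\]
where $C$ depends only on $Y$.
\end{thm}

\begin{prop}\label{prop:Q}
\leavevmode
\begin{enumerate}[(a)]
\item Under {\rm(G$_0$)}, $Q_N(R)\to0$ for every fixed $R$.
\item Under the hypotheses of Theorem~\ref{thm:sub} there is $\eta_0\in(0,1-\beta)$ such that
\begin{equation}\label{eq:Qpower}
Q_N(R)+R^2L/N=O(N^{-\eta_0})\qquad\text{for }R=N^{\eta_0}.
\end{equation}
\item Under {\rm(G$_\beta$)}, for $m$-a.e.\ $\theta$ the set of poles $Y+\theta$ satisfies \eqref{eq:Qpower} with $\eta_0=(1-\beta)/4$.
\end{enumerate}
\end{prop}

Both statements are proved in Section~\ref{sec:pp}. They immediately give an extreme value law.

\begin{cor}[exponential law]
Under the hypotheses of Theorem~\ref{thm:had} or of Theorem~\ref{thm:sub}, for every $t>0$,
\[
m\Big(\min_{k\le N}\dist(n_kx,Y)>\frac tN\Big)-e^{-2t\Theta_N}\to0,\qquad
\Theta_N=\frac1N\sum_{k=1}^N\frac{\#\big(Z_k\setminus\bigcup_{l<k}Z_l\big)}{n_k}.
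\]
\end{cor}

\begin{proof}
Take $\chi_{k,y}(u)=\one_{\{|u|>t\}}$ and note that $\mu(\bigcup_kE_k^*(t))=2t\Theta_N$.
\end{proof}

For $Y=\{0\}$ the extremal index $\Theta_N$ is the average proportion of fractions $j/n_k$ which cannot be written with an earlier denominator. This quantity was introduced by Cassels \cite{Cas} in metric Diophantine approximation.

\section{Two arithmetic lemmas}\label{sec:lemmas}

We will use the fact that the mean of a function $u$ over $b$ equally spaced points of $\T$ differs from $\int u\,dm$ by at most $V(u)/b$.

\subsection{Pairs of indices}

Let
\[
\rho_{kl}=\frac{\gcd(n_k,n_l)}{\max(n_k,n_l)},\qquad\Gamma_N=\frac1N\sum_{k,l\le N}\rho_{kl}.
\]
Dyer and Harman \cite{DyH} proved that, for any $N\ge3$ distinct positive integers, $\sum_{k,l}\gcd(n_k,n_l)/\sqrt{n_kn_l}\le CN\exp(C\log N/\log\log N)$. Therefore
\begin{equation}\label{eq:DH}
\Gamma_N=O(N^\epsilon)\quad\text{for every }\epsilon>0.
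\end{equation}
Under (G$_0$) the numbers $\rho_{kl}$ decay exponentially in $|k-l|$. In that case
\begin{equation}\label{eq:hadrho}
\sup_k\sum_l\rho_{kl}<\infty,\qquad\lim_{H\to\infty}\sup_k\sum_l\min(\rho_{kl},1/H)=0,
\end{equation}
and in particular $\Gamma_N=O(1)$.

\begin{lem}\label{lem:pair}
\leavevmode
\begin{enumerate}[(a)]
\item Let $l\le k$ and write $n_l/n_k=a/b$ in lowest terms, so that $b=1/\rho_{kl}$. For $y\in\T$, the map $z\mapsto n_lz$ sends $\{z:n_kz=y\}$ onto $\{w:bw=ay\}$, and each $w$ has $n_k/b$ preimages.
\item $\mu(E_k^*(R)\cap E_l^*(R))\le2|Y|^2R\rho_{kl}/N$ for all $R>0$.
\item For $u:\T\to\R$ of bounded variation and a finite set $I$ of indices,
\[
\Var\sum_{k\in I}u(n_kx)\le\|u\|_{L^1}V(u)\sum_{k,l\in I}\rho_{kl}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Multiplication by $n_l$ maps the group $n_k^{-1}\Z/\Z$ onto $b^{-1}\Z/\Z$, and $bn_lz=an_kz$. This proves (a). It follows that $\#(Z_k\cap Z_l)\le|Y|^2n_k/b$, which gives (b). Also by (a),
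\[
\int u(n_kx)u(n_lx)\,dx=\int u(y)\,\frac1b\sum_{bw=ay}u(w)\,dy .
\]
The inner mean is within $V(u)/b$ of $\int u$. So the covariance is at most $\rho_{kl}\|u\|_{L^1}V(u)$ in absolute value, and (c) follows.
\end{proof}

\subsection{Equidistribution of clusters}

The \emph{pattern} of $z\in\T$ is the set of pairs $(j,y')$ with $j\ge1$ an integer, $y'\in Y$ and $jz=y'$. It determines the cluster of large summands produced near $z$. The next lemma says that the poles with prescribed patterns are well spread over the circle, uniformly in the prescription.

\begin{lem}\label{lem:pattern}
There is $C=C(Y)$ with the following property. Let $n\ge1$ and $y\in Y$. Let $w$ be a complex function on $\{z:nz=y\}$, with $|w|\le1$, which depends only on the pattern of $z$. Then for every $F:\T\to\bC$ of bounded variation with $|F|\le1$,
\[
\bigg|\frac1n\sum_{nz=y}w(z)\Big(F(z)-\int F\,dm\Big)\bigg|\le C\Big(\frac{V(F)}n\Big)^{1/10}.
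\]
\end{lem}

\begin{proof}
We may assume that $0<V(F)\le n$.

\smallskip
{\bf Case 1: $y$ is irrational.} If $nz=y$, $jz=y'$ and $j/n=a/b$ in lowest terms, then $ay=by'$. For each $y'$ at most one reduced positive fraction $a/b$ satisfies this relation, since a second one, $a'/b'$, would give $(ab'-a'b)y=0$. Let $D$ be the product of the denominators of these fractions, as $y'$ ranges over $Y$. It does not depend on $n$.

If $j/n$ is one of these fractions, then $jD/n\in\Z$. If it is not, then $jz\notin Y$ whenever $nz=y$. Hence $w(z+D/n)=w(z)$. The set $\{nz=y\}$ is a union of cosets of the group generated by $D/n$, and each coset consists of at least $n/D$ equally spaced points. On a coset $w$ is constant, and the mean of $F$ is within $DV(F)/n$ of $\int F$.

\smallskip
{\bf Case 2: $y$ is rational.} Let $q$ be a common denominator of the rational points of $Y$ and put $n'=qn$. Extend $w$ by zero to the group $\mathcal G=(n')^{-1}\Z/\Z$. Let $U$ be the group of units modulo $n'$ which are congruent to $1$ modulo $q$. It has index at most $q$ in the group of all units.

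Multiplication by $u\in U$ is an automorphism of $\mathcal G$ which fixes every point of $Y\cap\mathcal G$. It therefore preserves patterns, and $w(uz)=w(z)$ on $\mathcal G$. So the Fourier coefficients
\[
\hat w(r)=\frac1{n'}\sum_{z\in\mathcal G}w(z)e^{-2\pi irz},\qquad r\in\Z/n'\Z,
\]
are constant on $U$-orbits.

For $0<\delta\le1$ call $r$ \emph{low} if $0<\|r/n'\|\le\delta$. We claim that the proportion of low elements in any orbit is at most $C\delta^{1/2}$. The elements of an orbit have a common order $d$. The full group of units acts transitively on the $\varphi(d)$ elements of order $d$, so the orbit has at least $\varphi(d)/q$ elements. If it contains a low element, then $d\ge1/\delta$. By inclusion--exclusion, the number of low elements of order $d$ is then at most
\[
2\,\#\{1\le a\le\delta d:\gcd(a,d)=1\}\le2\delta\varphi(d)+2^{\omega(d)+1}\le C\delta^{1/2}\varphi(d).
\]
Here $\omega(d)$ is the number of prime factors of $d$, and we used $2^{\omega(d)}\le Cd^{-1/2}\varphi(d)$. This proves the claim. With Parseval's identity it gives
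\[
\sum_{r\text{ low}}|\hat w(r)|^2\le C\delta^{1/2}.
\]

Let $\hat F$ be the Fourier transform of the restriction of $F$ to $\mathcal G$. Then
\[
\sum_r|\hat F(r)|^2|e^{2\pi ir/n'}-1|^2=\frac1{n'}\sum_{z\in\mathcal G}|F(z+1/n')-F(z)|^2\le\frac{2V(F)}{n'},
\]
so that $\sum_{\|r/n'\|>\delta}|\hat F(r)|^2\le V(F)/(n'\delta^2)$. Also $|\hat F(0)-\int F|\le V(F)/n'$, and $\hat w$ and $\hat F$ have $\ell^2$ norm at most $1$. We expand in Fourier series, treat $r=0$, the low $r$ and the remaining $r$ separately, and apply Cauchy--Schwarz:
\[
\bigg|\frac1{n'}\sum_{z\in\mathcal G}w(z)\Big(F(z)-\int F\Big)\bigg|\le\frac{V(F)}{n'}+C\delta^{1/4}+\frac1\delta\Big(\frac{V(F)}{n'}\Big)^{1/2}.
\]
Now take $\delta=(V(F)/n')^{2/5}$ and multiply by $q$.
\end{proof}

\section{Point process results}\label{sec:pp}

\subsection{Compound Poisson approximation: proof of Theorem~\ref{thm:cp}}

We add one index at a time and separate the recent past from the distant past. Peres and Yang \cite[Section 3]{PY} use a recursion of this kind for a randomly translated target, where the events are pairwise independent. Here the recent past is correlated with the present and has to be kept.

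\begin{proof}[Proof of Theorem~\ref{thm:cp}]
Write $E_k^*=E_k^*(R)$, $F_k=\prod_{l\le k}X_l$ and $F_k^*=\prod_{l\le k}X_l^*$. All products run over positive indices, so $F_k=F_k^*=1$ for $k\le0$. Put
\[
\Phi_k=\int F_k\,dm,\qquad\lambda_k=\int(F_k^*-F_{k-1}^*)\,d\mu,\qquad W_k=(X_k^*-1)\prod_{k-L<l<k}X_l^*,
\]
and $q_k=\sum_{k-L<l<k}q_{kl}(R)$. Since $E_k(R)$ and $E_k^*$ have measure $2|Y|R/N$,
\begin{equation}\label{eq:step}
|\Phi_k-\Phi_{k-1}|+|\lambda_k|\le CR/N.
\end{equation}

{\bf Step 1.} Let $(z,v)\in E_k^*$ and $l<k$. If $z\in Z_l$, then $(z,v)\in E_l^*$ because $n_l<n_k$, and so $X_l(z+v/N)=X_l^*(z,v)$. If $z\notin Z_l$, both sides of this identity equal $1$ unless $z+v/N\in E_l(R)$. Hence
\[
\Phi_k-\Phi_{k-1}=\int_{E_k(R)}(X_k-1)F_{k-1}\,dm=\int_{E_k^*}F_{k-L}(z+v/N)\,W_k(z,v)\,d\mu+O(q_k).
\]

{\bf Step 2.} We have $V(X_l)\le|Y|n_lN^{2+1/\alpha}$. By \eqref{eq:sep},
\[
V(F_{k-L})\le\sum_{l\le k-L}V(X_l)\le|Y|N^{-10}n_k.
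\]
For fixed $v$, the value $W_k(z,v)$ depends only on the pattern of $z$, and $|W_k|\le2$. Apply Lemma~\ref{lem:pattern} with $n=n_k$ and $F=F_{k-L}(\cdot+v/N)$, for each $y\in Y$. This gives
\[
\sum_{z\in Z_k}W_k(z,v)\big(F_{k-L}(z+v/N)-\Phi_{k-L}\big)=O(n_k/N).
\]
Integrating over $|v|\le R/n_k$ with respect to $dv/N$, we obtain
\[
\Phi_k-\Phi_{k-1}=\Phi_{k-L}\int W_k\,d\mu+O(q_k+R/N^2).
\]

{\bf Step 3.} We have $\lambda_k=\int W_kF_{k-L}^*\,d\mu$. By Lemma~\ref{lem:pair}(b) and \eqref{eq:sep},
\[
\Big|\int W_k\,d\mu-\lambda_k\Big|\le4\sum_{l\le k-L}\mu(E_k^*\cap E_l^*)\le CR/N^2.
\]
By \eqref{eq:step}, $|\Phi_{k-L}-\Phi_{k-1}|\le CLR/N$ and $e^{\lambda_k}=1+\lambda_k+O(R^2/N^2)$. Therefore
\[
\Phi_k=e^{\lambda_k}\Phi_{k-1}+\epsilon_k,\qquad|\epsilon_k|\le C(q_k+R^2L/N^2).
\]

{\bf Step 4.} Iteration gives
\[
\Phi_N-\exp\sum_{k=1}^N\lambda_k=\sum_{k=1}^N\epsilon_k\exp\sum_{k<j\le N}\lambda_j,
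\]
and $\sum_{k\le N}\lambda_k=\int(F_N^*-1)\,d\mu$. It remains to bound the real part of $\sum_{j>k}\lambda_j$ from above. With $P_k=\prod_{k<j\le N}X_j^*$,
\[
\sum_{k<j\le N}\lambda_j=\int(P_k-1)\,d\mu+\int(F_k^*-1)(P_k-1)\,d\mu .
\]
The first integral has nonpositive real part. The modulus of the second is at most
\[
4\sum_{k<j<k+L}\mu(E_j^*)+4\sum_{j-l\ge L}\mu(E_j^*\cap E_l^*),
\]
where all indices are at most $N$. This is bounded by a constant, by $RL\le N$, Lemma~\ref{lem:pair}(b) and \eqref{eq:sep}.
\end{proof}

\subsection{Nearby poles: proof of Proposition~\ref{prop:Q}}

For $Y=\{0\}$ the estimate below is essentially the overlap estimate of Duffin and Schaeffer \cite{DS}.

\begin{proof}[Proof of Proposition~\ref{prop:Q}]
Let $\delta=R/N$, $l<k$, and $n_l/n_k=a/b$ in lowest terms. If $(z,v)$ is counted in $q_{kl}(R)$, then $0<\|n_lz-y'\|\le2\delta$ for some $y'\in Y$. By Lemma~\ref{lem:pair}(a),
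\[
q_{kl}(R)\le\frac{2\delta}b\sum_{y,y'\in Y}\#\{w:bw=ay,\ 0<\|w-y'\|\le2\delta\}.
\]
Each of these sets has at most $4\delta b+1$ elements. If $b<1/(4\delta)$ and the set contains a point $w$, then $\|ay-by'\|=b\|w-y'\|\in(0,2\delta b]$.

Let $H(\delta)$ be the least positive integer $b$ such that either $b\ge1/(4\delta)$, or $0<\|ay-by'\|\le2\delta b$ for some $1\le a\le b$ and $y,y'\in Y$. We have shown that $q_{kl}(R)=0$ if $1/\rho_{kl}<H(\delta)$. So in all cases
\begin{equation}\label{eq:qkl}
q_{kl}(R)\le C\delta\big(\delta+\min(\rho_{kl},1/H(\delta))\big).
\end{equation}

(a) Since $Y$ is finite, $H(\delta)\to\infty$ as $\delta\to0$. Sum \eqref{eq:qkl}, and use \eqref{eq:hadrho} and $L=O(\log N)$.

(b) If $Y$ is of type $\kappa$, then $H(\delta)\ge c\delta^{-1/(1+\kappa)}$. Hence $Q_N(R)+R^2L/N\le CR^2LN^{-1/(1+\kappa)}$ for $1\le R\le r_0N$. Any $\eta_0>0$ with $3\eta_0<(1+\kappa)^{-1}-\beta$ will do.

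(c) Let $K$ be a power of $2$ and $K/2<N\le K$. For the set of poles $Y+\theta$ and large $N$, the quantity $Q_N(N^{\eta_0})$ is at most
\[
\widetilde Q_K(\theta)=\sum_{\substack{l<k\le K\\k-l<L(K)}}m\Big\{x:\max_{j\in\{k,l\}}\dist(n_jx-\theta,Y)\le2K^{\eta_0-1}\Big\}.
\]
Since $n_k\neq n_l$, the map $(x,\theta)\mapsto(n_kx-\theta,n_lx-\theta)$ preserves Haar measure on $\T^2$. Thus
\[
\int\widetilde Q_K(\theta)\,d\theta\le CL(K)K^{2\eta_0-1}\le CK^{-2\eta_0}\log K .
\]
So $\sum_KK^{\eta_0}\widetilde Q_K(\theta)<\infty$ for a.e.\ $\theta$, the sum being over powers of $2$. Finally, $N^{2\eta_0}L/N=O(N^{-\eta_0})$.
\end{proof}

\section{Stable laws and functional limit laws}\label{sec:proofs}

\subsection{The characteristic function}

For $1\le R\le r_0N$ let $h_R=f_0\one_{\{\dist(\cdot,Y)\le R/N\}}$. For all $R\ge1$ let
\[
G_R=\sum_{k=1}^N\xi_k\one_{E_k^*(R)},\qquad\gamma_R=\sum_{y\in Y}\int_{1<|u|\le R}g_y(u)\,du .
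\]
By scaling and by \eqref{eq:one},
\begin{equation}\label{eq:gamma}
N^{1-1/\alpha}\int(h_R-h_1)\,dm=\gamma_R,\qquad\int(G_R-G_1)\,d\mu=\gamma_R.
\end{equation}

\begin{lem}[small summands]\label{lem:small}
For $1\le R\le r_0N$ and $R'>R$,
\[
N^{-2/\alpha}\Var\sum_{k=1}^N(f-h_R)(n_kx)+\|G_{R'}-G_R\|_{L^2(\mu)}^2\le C\,\Gamma_NR^{1-2/\alpha}.
\]
\end{lem}

\begin{proof}
Put $\delta=R/N$. Write $f-h_R=(f-f_0)+\sum_{j\ge0}u_j$, where $u_j$ is $f_0$ times the indicator of $\{2^j\delta<\dist(\cdot,Y)\le2^{j+1}\delta\}$. Then $\|u_j\|_{L^1}V(u_j)\le C(2^j\delta)^{1-2/\alpha}$. By Lemma~\ref{lem:pair}(c) and Minkowski's inequality, the standard deviation of the sum is at most
\[
C(N\Gamma_N)^{1/2}\Big(1+\sum_{j\ge0}(2^j\delta)^{1/2-1/\alpha}\Big)\le CN^{1/\alpha}\Gamma_N^{1/2}R^{1/2-1/\alpha}.
\]
Similarly $|G_{R'}-G_R|\le C\sum_{j\ge0}(2^jR)^{-1/\alpha}\sum_k\one_{E_k^*(2^{j+1}R)}$. By Lemma~\ref{lem:pair}(b) the inner sum has $L^2(\mu)$ norm at most $C(2^jR\Gamma_N)^{1/2}$, and we sum over $j$.
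\end{proof}

\begin{prop}\label{prop:master}
Assume {\rm(G$_\beta$)}. There is $\eta_1=\eta_1(\alpha)>0$ such that, for $N$ large, $1\le R\le r_0N/L$ and $|t|\le N$,
\begin{equation}\label{eq:master}
|\Delta_N(t)|\le C\Big(Q_N(R)+\frac{R^2L}N+|t|\,\Gamma_N^{1/2}R^{1/2-1/\alpha}+|t|N^{-\eta_1}\Big).
\end{equation}
\end{prop}

\begin{proof}
{\bf Step 1: passing to the model.} Let $\overline M_N=N\int(f-h_1)\,dm$. By \eqref{eq:gamma},
\[
\frac{S_N-\overline M_N}{N^{1/\alpha}}=N^{-1/\alpha}\sum_kh_R(n_kx)-\gamma_R+N^{-1/\alpha}\sum_k\Big[(f-h_R)(n_kx)-\int(f-h_R)\Big].
\]
The last term is controlled in $L^2$ by Lemma~\ref{lem:small}.

Apply Theorem~\ref{thm:cp} with $\chi_{k,y}(u)=e^{itg_y(u)}$ for $1/N\le|u|\le R$ and $\chi_{k,y}(u)=1$ otherwise. The variation of this function is at most $C(1+|t|N^{1/\alpha})\le N^{2+1/\alpha}$. Off the sets $\bigcup_kE_k(1/N)$ and $\bigcup_kE_k^*(1/N)$, each of measure at most $2|Y|/N$, we have respectively
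\[
\prod_kX_k=\exp\Big(itN^{-1/\alpha}\sum_kh_R(n_kx)\Big),\qquad\prod_kX_k^*=e^{itG_R}.
\]
The exponential is $1$-Lipschitz on the left half-plane. Therefore, up to the first three terms on the right of \eqref{eq:master}, the characteristic function of $(S_N-\overline M_N)/N^{1/\alpha}$ equals $e^{\Lambda_R(t)}$, where
\[
\Lambda_R(t)=\int(e^{itG_R}-1)\,d\mu-it\gamma_R=\int\big(e^{itG_R}-1-it(G_R-G_1)\big)\,d\mu .
\]

{\bf Step 2: removing the truncation.} Take a Poisson process with intensity $\mu$. Let $T_R$ be the sum of $G_R$ over its points, minus $\gamma_R$. Then $\bE e^{itT_R}=e^{\Lambda_R(t)}$. For $R'>R$ the difference $T_{R'}-T_R$ has mean zero, by \eqref{eq:gamma}, and variance $\|G_{R'}-G_R\|^2_{L^2(\mu)}$. By Lemma~\ref{lem:small},
\[
|e^{\Lambda_R(t)}-e^{\Lambda_{R'}(t)}|\le C|t|\,\Gamma_N^{1/2}R^{1/2-1/\alpha}.
\]
Now let $R'\to\infty$ with $N$ and $t$ fixed. For $|v|\le1$ the integrand in the second formula for $\Lambda_{R'}$ is bounded uniformly in $R'$. For $|v|>1$ we have $G_1=0$, and the integrand is $O(|v|^{-2/\alpha})$ uniformly in $R'$. By dominated convergence and \eqref{eq:push},
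\[
\Lambda_{R'}(t)\to\psi(t;p_N^+,p_N^-)+itd_N,\qquad d_N=\int\big(\tau(G)-(G-G_1)\big)\,d\mu .
\]

{\bf Step 3: the centering.} It remains to check that
\[
\overline M_N+N^{1/\alpha}d_N=M_N+O(N^{1/\alpha-\eta_1}).
\]

If $\alpha<1$, then $d_N=-\sum_y\int_{|u|>1}g_y$ by \eqref{eq:one}, while $\overline M_N=N^{1/\alpha}\gamma_{r_0N}+O(N)$. So the left side is $O(N)$.

If $\alpha>1$, then $d_N=\int G_1\,d\mu=N^{1-1/\alpha}\int h_1\,dm$, and the left side equals $N\int f\,dm$.

If $\alpha=1$, fix $z$ and $\sigma$, and write $A=A_N^\sigma(z)=\sum_kt_k$ with $t_k=c^\sigma_{n_kz}/n_k$. The corresponding half-line contributes to $Nd_N$ the amount
\[
\int_0^\infty\Big(A\one_{\{v\ge|A|\}}-\sum_kt_k\one_{\{v>1/n_k\}}\Big)\frac{dv}v=-A\log|A|-\sum_kt_k\log n_k .
\]
We sum over $z$ and $\sigma$, using $\sum_zc^\sigma_{n_kz}/n_k=\sum_yc_y^\sigma$. Since $\overline M_N=N\int_{\dist(x,Y)>1/N}f\,dm+O(1)$, we obtain $\overline M_N+Nd_N=M_N+O(1)$.
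\end{proof}

\subsection{Stable laws: proofs of Theorems~\ref{thm:had}, \ref{thm:sub} and~\ref{thm:typical}}

\begin{lem}\label{lem:scale}
Suppose that $f$ has a single pole or is bounded below. Then $s_N\ge c/\Gamma_N$, and
\[
\int\exp\Big(it\,\frac{S_N-M_N}{B_N}\Big)dm-e^{\psi(t)}=\Delta_N(ts_N^{-1/\alpha}).
\]
\end{lem}

\begin{proof}
In both cases the nonzero terms of each sum $A_N^\sigma(z)$ have the same sign, and $p_N^\pm=s_Np^\pm$. Choose $y$ and $\sigma$ with $c_y^\sigma\ne0$, and let $I_k=\{(z,v):n_kz=y,\ 0<n_kv\le1\}$. Then $\mu(I_k)=1/N$, and $\mu(I_k\cap I_l)\le\rho_{kl}/N$ by Lemma~\ref{lem:pair}(a). Since $|A_N^\sigma(z)|^\alpha\ge|c_y^\sigma|^\alpha/n_k$ whenever $n_kz=y$, Cauchy--Schwarz gives
\[
\frac{p_N^++p_N^-}{|c_y^\sigma|^\alpha}\ge\mu\Big(\bigcup_kI_k\Big)\ge\frac{(\sum_k\mu(I_k))^2}{\sum_{k,l}\mu(I_k\cap I_l)}\ge\frac1{\Gamma_N}.
\]
It remains to see that $\psi(ts_N^{-1/\alpha};s_Np^+,s_Np^-)=\psi(t)$. For $\alpha\ne1$ this is a change of variables. For $\alpha=1$ we have $\sum_z|A_N^\sigma(z)|=N\sum_y|c_y^\sigma|$ for both signs, so $s_N=1$.
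\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:had}]
Here $\Gamma_N=O(1)$. By Propositions~\ref{prop:master} and~\ref{prop:Q}(a), for all $T>0$ and $R\ge1$,
\[
\limsup_{N\to\infty}\sup_{|t|\le T}|\Delta_N(t)|\le CTR^{1/2-1/\alpha}.
\]
Let $R\to\infty$. The second assertion follows from Lemma~\ref{lem:scale}, as $s_N$ is bounded below.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Take $R=N^{\eta_0}$ in \eqref{eq:master}. By Proposition~\ref{prop:Q}(b) and \eqref{eq:DH}, there is $\eta\in(0,1)$ such that $|\Delta_N(t)|\le C(1+|t|)N^{-2\eta}$ for $|t|\le N$. This gives the first assertion. In the setting of the second, $s_N^{-1/\alpha}\le N^{\eta/2}$ for large $N$, by Lemma~\ref{lem:scale} and \eqref{eq:DH}. Hence Lemma~\ref{lem:smooth} applies to $(S_N-M_N)/B_N$ with $\epsilon=N^{-\eta/2}$. We conclude by decreasing $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
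The function $f(\cdot-\theta)$ has poles $Y+\theta$, and the same constants $p^\pm$ and $M_N^0$ as $f$. If $n_kz=y+\theta$ and $n_lz=y'+\theta$, then $(n_l-n_k)\theta=n_ky'-n_ly$. So for all but countably many $\theta$ its sets $Z_k$ are pairwise disjoint, and then $p_N^\pm=p^\pm$ and $M_N=M_N^0$. We bound $\Delta_N$ as in the previous proof, using Proposition~\ref{prop:Q}(c), and apply Lemma~\ref{lem:smooth}. The exponent obtained depends only on $\alpha$ and $\beta$.
\end{proof}

\subsection{Functional limit laws: proof of Theorem~\ref{thm:crit}}

We first need a maximal form of the estimate on small summands. For bounded $u$ write
\[
\mathcal M_Nu=\max_{j\le N}\Big|\sum_{k\le j}\Big(u(n_kx)-\int u\,dm\Big)\Big| .
\]

\begin{lem}\label{lem:max}
Assume {\rm(G$_0$)}. Then $\|\mathcal M_N(f-f_0)\|_{L^2}=o(N^{1/\alpha})$, and
\[
\lim_{\epsilon\to0}\,\sup_N\,N^{-1/\alpha}\big\|\mathcal M_N\big(f_0\one_{\{|f_0|\le\epsilon N^{1/\alpha}\}}\big)\big\|_{L^2}=0 .
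\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:pair}(c), \eqref{eq:hadrho} and Lemma~\ref{lem:RM}, the first norm is $O(N^{1/2}\log N)$.

Let $E$ be a union of at most $2|Y|$ arcs and put $\lambda=Nm(E)$. For every set $I$ of indices, $\Var\sum_{k\in I}\one_E(n_kx)\le C|I|m(E)$. We claim that
\begin{equation}\label{eq:maxE}
\|\mathcal M_N\one_E\|_{L^2}\le C\lambda^{1/2}\log(2+\lambda).
\end{equation}
If $\lambda\le1$, this follows from $\mathcal M_N\one_E\le\sum_k\one_E(n_kx)+\lambda$. If $\lambda>1$, split $\{1,\dots,N\}$ into $\lceil\lambda\rceil$ consecutive blocks of length at most $2N/\lambda$. The sum over a block has mean at most $2$, and the partial sums of $\one_E(n_kx)$ are nondecreasing. So $\mathcal M_N\one_E$ exceeds the corresponding maximum over the ends of the blocks by at most $2$. Lemma~\ref{lem:RM}, applied to the centered block sums, gives \eqref{eq:maxE}.

For $u=f_0\one_{\{|f_0|\le\epsilon N^{1/\alpha}\}}$ write $u=\int_0^{\epsilon N^{1/\alpha}}(\one_{\{u>s\}}-\one_{\{u<-s\}})\,ds$. Each of these level sets is a union of at most $2|Y|$ arcs, of total measure at most $Cs^{-\alpha}$. By \eqref{eq:maxE} and Minkowski's inequality,
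\[
N^{-1/\alpha}\|\mathcal M_Nu\|_{L^2}\le C\int_0^\epsilon w^{-\alpha/2}\log(2+Cw^{-\alpha})\,dw,
\]
which tends to zero with $\epsilon$ because $\alpha<2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Let $J_k(\epsilon)=\{|\xi_k|>\epsilon\}$, so that $\mu(J_k(\epsilon))=(p^++p^-)\epsilon^{-\alpha}/N$. Let $l<k$ and $n_l/n_k=a/b$ in lowest terms. If $(a,b)$ is not resonant, then $J_k(\epsilon)\cap J_l(\epsilon)=\emptyset$. If it is resonant, with $y,y',\sigma$ as in the definition, then by Lemma~\ref{lem:pair}(a)
\begin{equation}\label{eq:res}
\#\{z:n_kz=y,\ n_lz=y'\}=n_k/b,\qquad\text{and so}\qquad\mu(J_k(1)\cap J_l(1))\ge\frac c{bN}.
\end{equation}

\smallskip
(a)$\Rightarrow$(b). Fix $\epsilon>0$ and choose $R\ge1$ so that $|g_y(u)|\le\epsilon$ for $|u|>R$ and all $y$. Then $J_k(\epsilon)\subset E_k^*(R)$. We claim that
\begin{equation}\label{eq:nocluster}
\sum_{l<k\le N}\mu(J_k(\epsilon)\cap J_l(\epsilon))\to0 .
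\end{equation}
By Lemma~\ref{lem:pair}(b) each term is at most $CR\rho_{kl}/N$. For fixed $H$, the terms with $b\le H$ contribute $o(1)$ by (a). By \eqref{eq:hadrho}, the contribution of the others is small for large $H$, uniformly in $N$. This proves \eqref{eq:nocluster}.

Let $\phi\ge0$ be a compactly supported $C^1$ function on $[0,1]\times\R$, with $\phi(s,w)=0$ for $|w|\le\epsilon$. Apply Theorem~\ref{thm:cp} with $\chi_{k,y}(u)=\exp(-\phi(k/N,g_y(u)))$. These functions have uniformly bounded variation. By Proposition~\ref{prop:Q}(a),
\[
\int\exp\Big(-\sum_k\phi\big(k/N,N^{-1/\alpha}f_0(n_kx)\big)\Big)dm=\exp\int\Big(\prod_kX_k^*-1\Big)d\mu+o(1).
\]
Now $\prod_kX_k^*-1=\sum_k(X_k^*-1)+\sum_k(X_k^*-1)(\prod_{l<k}X_l^*-1)$. The integral of the second sum tends to zero by \eqref{eq:nocluster}. By \eqref{eq:one}, the integral of the first is
\[
\frac1N\sum_{k=1}^N\int(e^{-\phi(k/N,w)}-1)\,\Pi(dw)\to\int_0^1\!\!\int(e^{-\phi(s,w)}-1)\,\Pi(dw)\,ds .
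\]
So the Laplace functionals converge, and (b) follows by Remark~\ref{rem:f0}.

\smallskip
(b)$\Rightarrow$(a). Theorem~\ref{thm:cp} with $\chi_{k,y}=\one_{\{|g_y|\le1\}}$ gives
\[
m\Big(\max_{k\le N}|f_0(n_kx)|\le N^{1/\alpha}\Big)=\exp\Big(-\mu\Big(\bigcup_kJ_k(1)\Big)\Big)+o(1).
\]
By (b) and Remark~\ref{rem:f0}, the left side tends to $\exp(-p^+-p^-)$. Put $\nu=\sum_k\one_{J_k(1)}$. Since $\int\nu\,d\mu=p^++p^-$, we conclude that $\int(\nu-1)_+\,d\mu\to0$. Fix a resonant pair. For each $k$ at most one $l$ satisfies $an_k=bn_l$, so by \eqref{eq:res}
\[
\frac c{bN}\,\#\{(k,l):k,l\le N,\ an_k=bn_l\}\le\int\nu\one_{\{\nu\ge2\}}\,d\mu\le2\int(\nu-1)_+\,d\mu\to0 .
\]

\smallskip
(b)$\Rightarrow$(c). The constants $M_N^0$ of $f$ and of $f_0$ differ by $N\int(f-f_0)+o(N^{1/\alpha})$. By Lemma~\ref{lem:max} and Remark~\ref{rem:f0}, we may therefore assume that $f=f_0$. For fixed $\epsilon\in(0,1)$ and large $N$, direct integration shows that
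\[
N^{-1/\alpha}\Big(N\int f_0\one_{\{|f_0|\le\epsilon N^{1/\alpha}\}}\,dm-M_N^0\Big)+\int_{|w|>\epsilon}\tau\,d\Pi
\]
vanishes if $\alpha\ge1$ and is $O(\epsilon^{1-\alpha})$ if $\alpha<1$. Together with Lemma~\ref{lem:max}, this verifies the second hypothesis of Theorem~\ref{thm:TK}, which gives (c).

\smallskip
(c)$\Rightarrow$(b). The point process of jumps of $\cS_N$ is $\cN_N$, and that of $\cL$ is Poisson with intensity $dt\times\Pi$. For $\phi$ continuous with compact support in $[0,1]\times(\R\setminus\{0\})$, the sum of $\phi$ over the jumps of a path is a continuous functional in the $J_1$ topology. This gives (b).

\smallskip
Clearly (c) implies (d). Finally, suppose that $f$ is bounded below and that (d) holds. Then all $c_y^\sigma\ge0$. For given $z,\sigma$ put $t_k=c^\sigma_{n_kz}n_k^{-1/\alpha}$ and $A=\sum_kt_k$, and note that $\sum_{z,\sigma,k}t_k^\alpha=Np^+$. Let $\ell(x)=|x^{\alpha-1}-1|$ if $\alpha\ne1$ and $\ell(x)=\log x$ if $\alpha=1$. From the definitions,
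\begin{equation}\label{eq:defect}
\sum_{k=1}^N\ \sum_{z,\sigma:\ t_k>0}t_k^\alpha\,\ell(A/t_k)=\begin{cases}N|p_N^+-p^+|&\text{if }\alpha\ne1,\\ M_N^0-M_N&\text{if }\alpha=1.\end{cases}
\end{equation}
Compare (d) with Theorem~\ref{thm:had}. If $\alpha\ne1$, the moduli of the characteristic functions show that $p_N^+\to p^+$. If $\alpha=1$, then $(S_N-M_N)/N$ and $(S_N-M_N^0)/N$ have the same limit law, so $M_N^0-M_N=o(N)$. In both cases \eqref{eq:defect} is $o(N)$.

On the other hand, $\ell$ is increasing on $[1,\infty)$ and $\ell(1)=0$. Suppose that $an_k=bn_l$ for a resonant pair, with $y,y',\sigma$ as in the definition. At each of the $n_k/b$ points in \eqref{eq:res} we have $t_k^\alpha=(c_y^\sigma)^\alpha/n_k$ and $A/t_k\ge1+c_{y'}^\sigma/c_y^\sigma$. So the index $k$ contributes at least $b^{-1}(c_y^\sigma)^\alpha\ell(1+c_{y'}^\sigma/c_y^\sigma)>0$ to \eqref{eq:defect}. Hence there are $o(N)$ such indices, which is (a).
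\end{proof}

\section{Sharpness of the growth conditions}\label{sec:sharp}

\begin{prop}\label{prop:sharp}
Let $\alpha<1$.
\begin{enumerate}[(a)]
\item For $n_k=k$, so that $n_{k+1}/n_k=1+k^{-1}$, and $f(x)=\|x\|^{-1/\alpha}$, the functions $\Delta_N$ do not tend to zero pointwise.
\item Let $\epsilon_k\to0$. There is a sequence with $n_{k+1}/n_k\ge1+\epsilon_k$ for all large $k$ such that, for a residual set of $y\in\T$, the function $f(x)=\|x-y\|^{-1/\alpha}$ has $\Delta_N(1)\not\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) By subadditivity of $x\mapsto x^\alpha$ we have $p_N^+\le2$. If $\Delta_N\to0$, then along a subsequence $N^{-1/\alpha}S_N$ converges to the law with exponent $\psi(\cdot\,;p,0)$, for some $p\in[0,2]$. The support of this law contains $0$. But Dirichlet's theorem gives $\min_{k\le N}\|kx\|\le1/N$, so $N^{-1/\alpha}S_N\ge1$ almost everywhere. This is a contradiction.

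(b) Enlarging $\epsilon_k$, we may assume that it is nonincreasing and at least $k^{-1/2}$. For a prime $p$ put
\[
\pi_p=\tfrac12\big((1+p^{-1/\alpha})^\alpha+1-p^{-1}\big)=1-\frac1{2p}+O(p^{-1/\alpha}).
\]
The reciprocals of the primes $p\equiv1\pmod{j!}$ have divergent sum. So there is a product $P_j$ of distinct such primes with $\prod_{p\mid P_j}\pi_p\le1/j$.

A \emph{block of level $j$} is a set $\{Kd:d\mid P_j\}$, with $K$ a positive integer. Its consecutive ratios are at least $1+1/P_j$. Form $(n_k)$ by concatenating blocks, each $K$ being at least twice the preceding term. Let the levels tend to infinity so slowly that $P_j\le1/\epsilon_k$ whenever $k$ is large and $n_k$ lies in a block of level $j$. Then the required gap condition holds, and so does (G$_{1/2}$).

Let $y$ be rational. For large $j$ we have $dy=y$ for all $d\mid P_j$, so $Kdz=y$ if and only if $d(Kz-y)=0$. For a block of such a level,
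\[
\sum_z\Big(\sum_{d\mid P_j,\ Kdz=y}(Kd)^{-1/\alpha}\Big)^\alpha=\sum_{e\mid P_j}\varphi(e)\Big(\sum_{d:\ e\mid d\mid P_j}d^{-1/\alpha}\Big)^\alpha=\prod_{p\mid P_j}2\pi_p ,
\]
which is at most $1/j$ times the length of the block. The block containing $n_N$ has at most $N^{1/2}$ terms for large $N$, and a single term contributes $1$ to a sum of this form. By subadditivity, $s_N\to0$. Theorem~\ref{thm:sub}, with $\kappa=0$, now shows that
\[
\Psi_N(y):=\int\exp\Big(iN^{-1/\alpha}\sum_{k\le N}\|n_kx-y\|^{-1/\alpha}\Big)dx\to1
\]
for every rational $y$.

Each $\Psi_N$ is continuous, by dominated convergence. Hence the set of $y$ with $\limsup_N|\Psi_N(y)|=1$ is a dense $G_\delta$. For irrational $y$ the sets $Z_k$ are pairwise disjoint, so $\Delta_N(1)=\Psi_N(y)-e^{\psi(1)}$, and $|e^{\psi(1)}|<1$. Thus $\Delta_N(1)\not\to0$ for every irrational $y$ in this set.
\end{proof}

\end{document}
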